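# A short proof that linked unknotted flats obstruct Riemannian smoothing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sathaye showed that there is a closed locally CAT(0) 4-manifold which has no nonpositively curved Riemannian metric, although all its periodic flats are unknotted at infinity. We give a simpler proof with an explicit example, built from a 40-vertex triangulation of $S^3$. A flat $F$ in the universal cover $X$ is unknotted because $(\partial X\setminus\partial F)/\mathbb Z^2$ is a 3-torus. A Riemannian metric is excluded by one degree computation.

## 1. Introduction

Davis and Januszkiewicz [DJ] found closed locally CAT(0) manifolds with no nonpositively curved Riemannian metric in every dimension at least 5. Davis, Januszkiewicz and Lafont [DJL] found 4-dimensional examples, in which the obstruction is a flat knotted at infinity. Stadler [Sta] gave other 4-dimensional examples, using patterns of non-isolated flats. Sathaye [Sa, Theorem 1.1] showed that the periodic flats can all be unknotted at infinity. We prove that theorem in the following form.

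**Theorem.** *There is a closed smooth 4-manifold $M$, with universal cover $X$, such that:*

1. *$M$ has a locally CAT(0) metric.*
2. *The visual boundary $\partial X$ is homeomorphic to $S^3$, and $X$ is diffeomorphic to $\mathbb R^4$.*
3. *The maximal dimension of a flat in $X$ is 2. For every 2-flat $F$, periodic or not, the pair $(\partial X,\partial F)$ is homeomorphic to $(S^3,\text{great circle})$.*
4. *$\pi_1M$ is not the fundamental group of a closed Riemannian manifold of nonpositive sectional curvature. In particular, $M$ has no such metric.*

### What is new

The only earlier proof I know is the one in [Sa]. I keep its framework, which comes from [DJL]: $M$ is the Davis manifold of a flag triangulation of $S^3$. I also keep the idea of two flats with linking number 2. All three substantial steps are replaced.

| Step | In [Sa] | Here |
|---|---|---|
| Triangulation | The existence theorem of [DJL], which rests on the Przytycki–Świątkowski flag-no-square subdivision | An explicit complex with 40 vertices, checked by hand (§2) |
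| Unknotting | Induction over metric spheres, controlled isotopies of arcs, and an inverse limit theorem for pairs | The complement of the circle covers a 3-torus (§4) |
| Obstruction | Caprace's relative hyperbolicity criterion, the Hruska–Kleiner boundary homeomorphism, and linking numbers under near-homeomorphisms | A degree computation that does not use the boundary (§5) |

No result of [Sa] or [DJL] is used. Like [Sa], we quote basic facts about Davis complexes, the flat torus theorem, and the theorem of [DJ] that gives $\partial X\cong S^3$. Our other inputs are classical: PL and smoothing theory, and Stallings' recognition of the 3-torus. They are stated where they are needed.

Several steps have antecedents. The solid tori in §2 resemble those of [DJL], who also study $\pi_1(\partial X\setminus\partial F)$. Lemma 3 is a relative form of the collapsibility of CAT(0) cube complexes [AB, Mi]. The cocompactness in §4 is a special case of a theorem of Haulmark [Hau]; we prove it directly. Section 5 is a numerical version of Stadler's coarse intersection of flats [Sta].

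## 2. The triangulation

A *square* in a simplicial complex is a 4-cycle without diagonals. For a square $Q$, let $\hat Q\supset Q$ be the subcomplex spanned by all vertices adjacent to two opposite vertices of $Q$. We write $*$ for the join.

**Proposition 1.** *There is a flag triangulation $L$ of $S^3$ with 40 vertices such that:*

- **(a)** *every square is unknotted;*
- **(b)** *for every square $Q$, either $\hat Q=Q$ or $\hat Q=Q*e$ for an edge $e$;*
- **(c)** *some two disjoint squares have linking number $\pm1$, and some two have linking number $\pm2$.*

### Construction

Let $\mathbb T=\mathbb R^2/4\mathbb Z^2$. Divide the *bottom layer* $\mathbb T\times\{0\}$ into unit square tiles with vertices in $\mathbb Z^2$. Divide the *top layer* $\mathbb T\times\{1\}$ into unit square tiles with vertices in $(\mathbb Z+\frac12)^2$. The slab $\mathbb T\times[0,1]$ is filled by two kinds of cells:

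- pyramids, each joining a tile to the vertex of the other layer that faces its centre;
- tetrahedra, each joining a bottom edge to the top edge that crosses over its midpoint.

Cut each bottom tile, and the pyramid on it, along the diagonal of direction $(1,1)$. Cut each top tile and its pyramid along the diagonal of direction $(1,-1)$. This triangulates the slab with 32 vertices.

Call a closed straight edge path in a layer a *line*. Every line is a square. The four bottom lines $\mu_i$ ($i\in\mathbb Z/4$) of direction $(1,1)$ cut the bottom layer into four *bands* $\beta_i$, with $\partial\beta_i=\mu_i\cup\mu_{i+1}$. Add four vertices $a_i$ and attach the balls
$$a_i*\bigl(\beta_i\cup(a_{i+1}*\mu_{i+1})\bigr).$$
They form a solid torus with meridians $\mu_i$ and core $A=a_0a_1a_2a_3$. The neighbours of $a_i$ are $a_{i\pm1}$ and the vertices of $\beta_i$.

In the same way, attach a solid torus with core $B$ to the top layer, using the lines of direction $(1,0)$ as meridians. The resulting complex is $L$. Since $(1,1)$ and $(1,0)$ form a basis of $\mathbb Z^2$, it is a 3-sphere, and $A\cup B$ is a Hopf link.

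### Proof of Proposition 1

**The complex is flag.** A clique in one layer lifts to the triangulated plane, so it spans a simplex. A clique meeting both layers either has a single vertex in one of them and spans a simplex in that vertex's pyramid, or consists of two crossing edges. If a clique contains one or two core vertices, the rest of it is a simplex of the corresponding band or meridian. So it too spans a simplex.

**Common neighbours.** A *diamond* is a pair of triangles with a common edge, the *spine*, whose other two vertices, the *tips*, are nonadjacent. Consider a diamond in a layer. If its spine lies on a meridian, its tips lie on opposite meridians. Otherwise it lies in a band, with one tip on each boundary circle. Hence:

> (†) At most one band contains both tips of a diamond in a layer, and such a band contains the whole diamond.

Let $u,v$ be distinct nonadjacent vertices, and let $C(u,v)$ be the subcomplex spanned by their common neighbours. We claim:

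> (∗) $C(u,v)$ is a simplex (possibly empty), or a diamond, or the two remaining vertices of a core or line through $u$ and $v$.

There are five cases.

1. *Both are core vertices.* They have no common neighbours unless they are opposite on one core. In that case $C(u,v)$ is the other two vertices of that core.

2. *$u$ is a core vertex and $v$ lies in the layer next to it.* Then $C(u,v)$ is a triangle, spanned by one core vertex and one meridian edge.

3. *$u$ is a core vertex and $v$ lies in the other layer.* The common neighbours are the corners of the tile facing $v$ that lie in the band of $u$. By (†), they span a simplex or the whole tile, which is a diamond.

4. *They lie in different layers.* Up to translations and symmetries of the square grid, $u=(0,0)$ and $v$ is $(\frac32,\frac32)$ or $(\frac32,\frac12)$. For the first, the only possible common neighbours are $(1,1)$ and $(\frac12,\frac12)$, which are adjacent. For the second, they are
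$$(1,0),\quad(\tfrac12,\tfrac12),\quad(1,1),\quad(\tfrac12,-\tfrac12).$$
Only the last two are nonadjacent. They cannot both be common neighbours, since the two layers would then have parallel diagonals. So $C(u,v)$ is a simplex.

5. *They lie in the same layer.* The vertex $u$ has nine non-neighbours in its layer.

   For three of them, $u$ and $v$ are opposite on a line. The common neighbours are the other two vertices of the line, together with two core vertices if the line is a meridian. In the latter case they span a diamond.

   For the other six, $u$ and $v$ are the tips of a diamond, and their common neighbours in the layer are the ends of its spine. There is one common neighbour in the other layer if the diamond is a tile, and none otherwise. By (†), there is at most one in a core. Each of these extra vertices is adjacent to the whole diamond. So $C(u,v)$ is a simplex or a diamond.

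This proves (∗).

**Proof of (a) and (b).** Let $Q$ be a square with opposite pairs $\{u,v\}$ and $\{p,q\}$. Neither $C(u,v)$ nor $C(p,q)$ is a simplex.

Suppose one of them is a diamond, with spine $e$. Then $Q*e\subset L$, so by (∗) the other is also a diamond with spine $e$. Thus $\hat Q=Q*e$. The cone on $Q$ from an endpoint of $e$ is a disc, so $Q$ is unknotted.

Otherwise $\hat Q=Q$, and $Q$ is a core or a line. The cores are unknotted. A line has direction $(1,0)$, $(0,1)$ or $(1,\pm1)$. It is therefore isotopic to a meridian or a longitude of the top solid torus, so it is unknotted too.

**Proof of (c).** We have $\operatorname{lk}(A,B)=\pm1$. Let $\Lambda$ be a top line of direction $(1,-1)$. The slab and the bottom solid torus together form a solid torus disjoint from $B$, with core $A$ and meridian $(1,1)$. The classes $(1,-1)$ and $(1,1)$ have intersection number $\pm2$, so $\Lambda$ is homologous in this solid torus to $\pm2A$. Hence $\operatorname{lk}(\Lambda,B)=\pm2$. ∎

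## 3. The manifold and its flats

Let $W$ be the right-angled Coxeter group of $L$. It has an involution for each vertex, and two of these commute when the vertices are adjacent. Let $X$ be its Davis cube complex, with vertex set $W$ and base vertex $o=1$. All vertex links are isomorphic to $L$. So $X$ is a PL 4-manifold, and it is CAT(0) because $L$ is flag [D].

The kernel $\Gamma$ of the abelianization $W\to(\mathbb Z/2)^{40}$ acts freely and cocompactly. Put
$$M=X/\Gamma .$$
This gives **part (1)** of the Theorem.

We use the following standard facts about the *walls* (hyperplanes) of $X$ [D, Sag].

- Each wall $H$ is the fixed set of a reflection and separates $X$ into two convex sides. The cubes meeting $H$ form a convex product $H\times[-\frac12,\frac12]$, its *carrier*. So a geodesic not contained in $H$ meets $H$ at most once, and does so transversally.
- Each wall is labelled by a vertex of $L$. Distinct walls that meet have distinct, adjacent labels. The labels of the walls separating vertices $g$ and $h$ spell a shortest word for $g^{-1}h$.
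- The edge distance from a vertex to a convex subcomplex is the number of walls separating them.
- The walls cut $X$ into compact *chambers* $gP$, $g\in W$. The chamber $P$ is a cone on $L$ with apex $o$. Its faces are the cells dual to the vertices of $L$.

For a full subcomplex $S\subset L$, the subgroup $W_S$ generated by its vertices spans a convex subcomplex $X_S$. The walls meeting $X_S$ have labels in $S$. The group $\Gamma_S=\Gamma\cap W_S$ acts cocompactly on $X_S$.

If $S$ is a simplex, then $X_S$ is a cube. If $Q$ is a square, then $X_Q$ is the flat $\mathbb R^2$ with its unit grid, and $\Gamma_Q$ is the translation group $4\mathbb Z^2$. By (b), $X_{\hat Q}$ is $X_Q$ or $X_Q\times[0,1]^2$.

**Lemma 2.** *Every flat $E\subset X$ of dimension at least 2 has dimension exactly 2, and $\partial E=g\,\partial X_Q$ for some $g\in W$ and some square $Q$.*

*Proof.* First let $E$ be a flat of any positive dimension. Say that a wall *cuts* $E$ if it meets $E$ without containing it. It then meets $E$ in an affine hyperplane. Let $S$ be spanned by the labels of the walls that cut $E$.

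We claim that $E$ lies in a bounded neighbourhood of some $gX_S$. Fix a chamber $gP$ meeting $E$. Given $z\in E$, choose a chamber $hP\ni z$ with $h$ as close to $g$ as possible. A wall separating $g$ from $h$ cannot contain $z$, since its reflection would fix $z$ and move $h$ closer to $g$. So every such wall cuts $E$. Thus $h\in gW_S$, which proves the claim.

In particular $S$ is not a simplex. So every geodesic line is cut by two walls with distinct nonadjacent labels.

Now let $\dim E\ge2$. Choose two such walls $H_1,H_2$ for a geodesic line in $E$. They are disjoint, so they cut $E$ in parallel hyperplanes. Choose two more, $H_3,H_4$, for a geodesic line in $H_1\cap E$. They cut $E$ in hyperplanes of a second direction, so each meets both $H_1$ and $H_2$. The four labels therefore form a square $Q$.

Any other wall that cuts $E$ meets both $H_1$ and $H_2$, or both $H_3$ and $H_4$. Hence $S\subset\hat Q$, and $E$ lies in a bounded neighbourhood of $gX_Q$. So the sphere $\partial E$ is contained in the circle $g\,\partial X_Q$, and must equal it. ∎

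For the next lemma we need two facts about compact polyhedra in a PL manifold [RS, Chapter 3]. If $K$ collapses to $T$, then a regular neighbourhood of $K$ is a regular neighbourhood of $T$. If $R\subset\operatorname{int}R'$ are regular neighbourhoods of $T$, then $R'\setminus\operatorname{int}R\cong\partial R\times[0,1]$.

**Lemma 3.** *Let $S$ be empty or a square. Let $R$ be a regular neighbourhood of $T=X_S/\Gamma_S$ in $Y=X/\Gamma_S$. Then $Y\setminus\operatorname{int}R$ is PL homeomorphic to $\partial R\times[0,\infty)$.*

*Proof.* By the two facts, it suffices to exhaust $Y$ by compact subcomplexes that collapse to $T$.

List the $\Gamma_S$-orbits of walls disjoint from $X_S$ as $O_1,O_2,\dots$, in order of nondecreasing distance from $X_S$. Let $X_n$ be spanned by the vertices that are separated from $X_S$ only by walls in $O_1\cup\dots\cup O_n$. Then $X_0=X_S$ and $\bigcup X_n=X$.

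The walls in one orbit have the same label, so they are disjoint. They are also equidistant from $X_S$, so their far sides are not nested and must be disjoint. Thus a vertex of $X_n$ is separated from $X_S$ by at most $n$ walls, and $X_n/\Gamma_S$ is compact.

Let $v$ be a vertex of $X_n$ beyond a wall $H\in O_n$. Then $v$ lies in the carrier of $H$. Otherwise some wall would separate $v$ from the carrier; it would be farther from $X_S$ than $H$ and would separate $v$ from $X_S$, which is impossible. The mirror image of $v$ in $H$ lies in $X_{n-1}$.

So $X_n$ is obtained from $X_{n-1}$ by attaching, for each $H\in O_n$, a product $K_H\times[0,1]$ along $K_H\times\{0\}$. These products are permuted by $\Gamma_S$. Hence $X_n/\Gamma_S$ collapses to $X_{n-1}/\Gamma_S$. ∎

**Proof of part (2).** Lemma 3 with $S=\emptyset$ shows that $X$ is PL homeomorphic to $\mathbb R^4$. Every PL 4-manifold has a compatible smooth structure, unique up to diffeomorphism (see [HM]). So $M$ is smooth and $X$ is diffeomorphic to $\mathbb R^4$.

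By [DJ, Theorem 3b.2], a simply connected, nonpositively curved, piecewise Euclidean PL $n$-manifold has visual boundary homeomorphic to $S^{n-1}$. So $\partial X\cong S^3$. ∎

## 4. The flats are unknotted

We prove **part (3)**. By Lemma 2, it suffices to treat $F=X_Q$ for a square $Q$. Put
$$G=\Gamma_Q\cong\mathbb Z^2,\qquad \bar X=X\cup\partial X,\qquad \Omega=\partial X\setminus\partial F .$$

### Step 1. $G$ acts properly and cocompactly on $\bar X\setminus\partial F$

The walls meeting $F=\mathbb R^2$ form two families $H_t$ and $H'_t$, with $t\in\mathbb Z+\frac12$. They meet $F$ in the lines $\{t\}\times\mathbb R$ and $\mathbb R\times\{t\}$. Within a family the labels alternate between two opposite vertices of $Q$, so the walls are disjoint.

Let $Z_t\subset X$ be the closed convex region lying between $H_{-t}$ and $H_t$, and between $H'_{-t}$ and $H'_t$. Put $Z=Z_{5/2}$. Then $GZ=X$. Since $Z$ is convex, contains $o$, and meets $F$ in a bounded set, its closure $\bar Z$ in $\bar X$ misses $\partial F$.

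*Claim. There is a constant $D$ such that every geodesic from a point $p\in F$ to a point $x\in Z$ passes within $D$ of $o$.*

Let $y$ be the first point of $[p,x]$ on a wall $H$ whose label is not in $\hat Q$. If there is no such point, put $y=x$. In both cases $y$ lies in a chamber $gP$ with $g\in W_{\hat Q}$. Only finitely many of these chambers meet $Z_{7/2}$, so it suffices to show that $y\in Z_{7/2}$.

Suppose not. Then $[y,x]$ meets two consecutive walls of one family. Both also meet $F$. But $F$ lies on one side of $H$, and $[y,x]$ lies in the closure of the other side. So both walls meet $H$. This puts the label of $H$ in $\hat Q$, a contradiction. The claim follows.

Apply the claim with $p=g^{-1}o$, for $g\in G$. Every geodesic from $o$ to $gZ$ passes within $D$ of $go$. By the definition of the topology on $\bar X$, we get:
$$\text{if } g_n\in G \text{ and } g_no\to\xi\in\partial F,\text{ then } g_n\bar Z\to\xi \text{ uniformly.}\tag{∗∗}$$

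Every sequence of distinct elements of $G$ has a subsequence as in (∗∗). So the compact sets $g\bar Z$ form a locally finite family in $\bar X\setminus\partial F$. Their union is closed there and contains $X$, so they cover $\bar X\setminus\partial F$. Hence the action is proper and cocompact. It is free because $G$ is torsion-free.

The quotient is therefore a compact metrizable space
$$\bar Y=Y\sqcup N,\qquad Y=X/G,\quad N=\Omega/G,$$
and $N$ is a closed 3-manifold. By Alexander duality, $\Omega$ is connected and $H_1(\Omega)=\mathbb Z$.

### Step 2. The end of $Y$ is $T^3\times[0,\infty)$

The torus $T=F/G$ has 16 vertices. Their chambers form a regular neighbourhood $R$ of $T$ in $Y$.

In $\partial P\cong L$, the four faces dual to the vertices of $Q$ form a regular neighbourhood of the knot $Q$. The other faces form the knot exterior $J$, which meets those four faces in four meridional annuli. Since $Q$ is unknotted, $J\cong[0,1]^2\times S^1$, with the annuli corresponding to the four sets $(\text{side})\times S^1$.

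Now $\partial R$ consists of 16 copies of $J$. They are glued by reflections along these annuli, in the pattern of a $4\times4$ grid on $T$. So $\partial R\cong T\times S^1=T^3$. By Lemma 3, $Y\setminus\operatorname{int}R\cong T^3\times[0,\infty)$.

### Step 3. $N$ is a 3-torus

A closed manifold is an absolute neighbourhood retract. So there is a retraction $r:V\cup N\to N$, where $V=T^3\times(t_0,\infty)\subset Y$ and $t_0$ is large.

We can also push $N$ into $V$. Since $F$ is contractible, the bundle $(\Omega\times F)/G\to N$ has a section. This gives a continuous equivariant map $\sigma:\Omega\to F$. Let $h_t(\xi)$ be the point at distance $t$ along the ray from $\sigma(\xi)$ to $\xi$, and let $h_\infty(\xi)=\xi$. This descends to a homotopy $h_t:N\to\bar Y$, $t\in[0,\infty]$.

By compactness, $h_t(N)\subset V$ for all large finite $t$. For such $t$, the composite
$$N\xrightarrow{\,h_t\,}V\xrightarrow{\,r\,}N$$
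is homotopic to the identity. So $\pi_1N$ embeds in $\pi_1V=\mathbb Z^3$, and in particular it is abelian. Its subgroup $\pi_1\Omega$ is then $H_1(\Omega)=\mathbb Z$, and the quotient is $G=\mathbb Z^2$. Thus $\pi_1N\cong\mathbb Z^3$.

By the Schoenflies theorem, a locally flat 2-sphere in $\Omega\subset S^3$ bounds a ball on the side that misses the connected set $\partial F$. So $\Omega$ is irreducible, and hence so is the manifold $N$ that it covers [Hat, §1.1].

A closed irreducible 3-manifold with fundamental group $\mathbb Z^3$ is homeomorphic to $T^3$. Indeed, by Stallings' fibration theorem [St] it is a torus bundle over the circle, and the monodromy is trivial because the group is abelian. So $N\cong T^3$.

### Step 4. Filling in the circle

After a linear change of coordinates on $T^3$, the surjection $\pi_1N\to G$ is the projection to the first two coordinates. So there is a $G$-equivariant homeomorphism
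$$\varphi:F\times S^1\to\Omega,$$
where $G$ acts on the first factor only. Extend it to $\bar F\times S^1$, where $\bar F=F\cup\partial F$, by setting $\varphi(\xi,\theta)=\xi$ for $\xi\in\partial F$.

The extension is continuous. Suppose that $p_n\in F$ tends to $\xi\in\partial F$, and let $\theta_n\in S^1$. Write $p_n=g_nq_n$ with $g_n\in G$ and $q_n$ bounded. The points $\varphi(q_n,\theta_n)$ lie in a compact subset of $\Omega$, hence in finitely many translates of $\bar Z$. By (∗∗),
$$\varphi(p_n,\theta_n)=g_n\varphi(q_n,\theta_n)\to\xi .$$

Identify $\bar F$ with the closed unit disc in $\mathbb C$. The quotient map
$$\bar F\times S^1\to S^3\subset\mathbb C^2,\qquad(z,\theta)\mapsto\bigl(z,\sqrt{1-|z|^2}\,\theta\bigr),$$
has the same fibres as $\varphi$. So $\varphi$ induces a continuous bijection $S^3\to\partial X$. This is a homeomorphism, and it carries the great circle $S^1\times\{0\}$ onto $\partial F$. ∎

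## 5. There is no Riemannian metric

We prove **part (4)**. Suppose $M'$ is a closed nonpositively curved Riemannian manifold with fundamental group $\Gamma$, and let $X'$ be its universal cover. Both $M$ and $M'$ are aspherical, so they are homotopy equivalent and $\dim M'=4$. A homotopy equivalence lifts to a continuous $\Gamma$-equivariant quasi-isometry $f:X'\to X$.

For $\rho\ge0$, put
$$\operatorname{Conf}_\rho X=\{(x,y)\in X\times X: d(x,y)>\rho\},$$
and define $\operatorname{Conf}_\rho X'$ in the same way. Since $X\cong\mathbb R^4$, we have $\operatorname{Conf}_0X\simeq S^3$. By the Cartan–Hadamard theorem, the exponential map identifies $\operatorname{Conf}_\rho X'$ with $\{v\in TX':|v|>\rho\}$. So this space is homotopy equivalent to $S^3$, and its inclusion in $\operatorname{Conf}_0X'$ is a homotopy equivalence. Maps between these spaces therefore have degrees, defined up to sign.

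Fix $\rho$ so large that $f\times f$ maps $\operatorname{Conf}_\rho X'$ into $\operatorname{Conf}_0X$. Let $\delta$ be the degree of this map.

**Lemma 4.** *Any two disjoint squares $Q_1,Q_2$ of $L$ have linking number $0$ or $\pm\delta$.*

*Proof.* Put $F_i=X_{Q_i}$. The squares share no vertex, so word lengths satisfy $|w_1^{-1}w_2|=|w_1|+|w_2|$ for $w_i\in W_{Q_i}$. Hence $d(x_1,x_2)$ is a proper function on $F_1\times F_2\cong\mathbb R^4$, and it vanishes only at $(o,o)$.

Let $\Sigma_t\subset F_1\times F_2$ be the sphere of radius $t$ about $(o,o)$. The degree of the inclusion $\Sigma_t\to\operatorname{Conf}_0X$ does not depend on $t$. For small $t$, it is the intersection number of the cones on $Q_1$ and $Q_2$ in the 4-ball $P$. This is $\pm\operatorname{lk}(Q_1,Q_2)$ [Ro, §5D].

By the flat torus theorem [BH, II.7.1], $\Gamma_{Q_i}\cong\mathbb Z^2$ acts as a lattice of translations on some 2-flat $F_i'\subset X'$. Choose equivariant affine bijections $\alpha_i:F_i\to F_i'$, and put $\alpha=\alpha_1\times\alpha_2$.

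By equivariance and cocompactness, $f\alpha_i$ moves the points of $F_i$ a bounded distance. So $d(\alpha_1x_1,\alpha_2x_2)$ is also a proper function on $F_1\times F_2$. For large $t$, it follows that $\alpha(\Sigma_t)\subset\operatorname{Conf}_\rho X'$, and that the geodesic homotopy from $(f\times f)\alpha|_{\Sigma_t}$ to the inclusion stays in $\operatorname{Conf}_0X$. Therefore
$$\operatorname{lk}(Q_1,Q_2)=\pm\,\delta\cdot\deg\bigl(\alpha:\Sigma_t\to\operatorname{Conf}_0X'\bigr).$$

It remains to compute the last degree. If $F_1'$ and $F_2'$ are disjoint, the map extends over the ball bounded by $\Sigma_t$, so its degree is 0.

Otherwise they meet in a single point $p$. Indeed, in a Riemannian manifold two common points would give a common geodesic line, contradicting properness. In exponential coordinates at $p$, the flats are complementary linear subspaces of $\mathbb R^4$. So $(x_1,x_2)\mapsto x_1-x_2$ is a linear isomorphism $F_1'\times F_2'\to\mathbb R^4$, and the degree is $\pm1$. ∎

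By Proposition 1(c), Lemma 4 gives both $|\delta|=1$ and $|\delta|=2$. This contradiction proves part (4) and completes the proof of the Theorem. ∎

**Remark.** Like the examples in [Sa], $X$ has isolated flats. By (∗), no full subcomplex of $L$ is the suspension of three points, or of the disjoint union of an edge and a point. This is Caprace's criterion for isolated flats [C]. The proof above does not use it.
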